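\documentclass{amsart}

\usepackage{amsmath,amsfonts,amssymb,mathrsfs}
\usepackage[left=2.5cm,right=2.5cm,top=2.5cm,bottom=2.5cm]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\A}[1]{\textbf{(#1)}}

\begin{document}

\title[Non-linear stable driven SDEs]{A short proof of well-posedness for non-linear stable driven SDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Frikha, Konakov and Menozzi on the weak well-posedness of McKean--Vlasov equations driven by a symmetric $\alpha$-stable process, with $\beta$-H\"older coefficients and a possibly unbounded drift. The proof applies a maximum principle to the dyadic blocks of the solution of a viscous Kolmogorov equation. It uses no heat kernel bound for the stable process, no Schauder estimate and no earlier uniqueness theorem for H\"older coefficients, and it is the same for all $\alpha\in(0,2)$. The only condition on the exponents is $\alpha+\beta>1$, so the additional restrictions of the original theorem in the super-critical case disappear.
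\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the McKean--Vlasov equation
\begin{equation}\label{SDE}
X_t=\xi+\int_s^t b(r,X_r,[X_r])\,dr+\int_s^t\sigma(r,X_{r^-},[X_r])\,dZ_r,\qquad [\xi]=\mu\in\cP(\R^d).
\end{equation}
Here $Z$ is a symmetric $\alpha$-stable process in $\R^d$ with L\'evy measure $\nu$ and $\alpha\in(0,2)$. We write $[X]$ for the law of $X$ and $\cP(\R^d)$ for the set of probability measures on $\R^d$.

Equations of this kind describe one particle in a large system with mean-field interaction \cite{McKean,Sznitman}. For Lipschitz coefficients and a square integrable noise they are solved by coupling, see \cite{JMW}. For H\"older coefficients, uniqueness has to come from the smoothing effect of the noise, as in the work of Chaudru de Raynal and Frikha \cite{CF} on the Brownian case.

In the stable case, Frikha, Konakov and Menozzi \cite{FKM} proved weak well-posedness when $b$ and $\sigma$ are $2\eta$-H\"older in space and have bounded $2\eta$-H\"older flat derivatives in the measure. They assume $\alpha+2\eta>1$ and, if $\alpha<1$, also $\alpha>2\eta\vee(1-\eta)$. Their proof starts from the Schauder estimates of \cite{CMP} and the resulting well-posedness of the linear problem. It expands the Kolmogorov equation around a proxy frozen along the flow of the drift, and estimates the gradient and its H\"older modulus in diagonal and off-diagonal regimes. The cases $\alpha\ge1$ and $\alpha<1$ are handled separately, and the latter needs a second iteration of the fixed point map.

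Related settings have been studied since. Huang and Yang \cite{HY} consider additive noise, and Hao, Ren and Wu \cite{HRW} consider additive cylindrical noise with $\alpha<1$ and a convolution drift. Deng and Huang \cite{DH} treat isotropic noise with $\alpha\le1$ and a coefficient $\sigma$ which is Lipschitz in space, under a moment condition on $\mu$. Their fixed point argument is brief, but it rests on the heat kernel estimates of Menozzi and Zhang \cite{MZ} and on strong well-posedness of the linear equation. See also \cite{ElJ} for Lipschitz coefficients without moments and \cite{Ye} for measurable drifts. We know of no other proof of the full statement of \cite{FKM}.

As in \cite{FKM}, we work with the martingale problem. For $p\in\R^d$ and a $d\times d$ matrix $a$, set
\begin{equation}\label{OP}
\sA_{p,a}v(x):=p\cdot\nabla v(x)+\frac12\int_{\R^d}\big(v(x+az)+v(x-az)-2v(x)\big)\,\nu(dz).
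\end{equation}
Since $\nu$ is symmetric, this is the usual generator of $pt+aZ_t$. Let $(y_t)_{t\ge s}$ be the canonical process on the Skorokhod space $\mathscr D([s,\infty),\R^d)$. A probability measure $\P$ on this space, with marginals $\P(t)$, \emph{solves the martingale problem from $(s,\mu)$} if $\P(s)=\mu$ and if, for every compactly supported $\varphi$ of class $C^{1,2}$,
\begin{equation}\label{MP}
\varphi(t,y_t)-\varphi(s,y_s)-\int_s^t(\partial_r+\sA_r)\varphi(r,y_r)\,dr,\qquad t\ge s,
\end{equation}
is a $\P$-martingale. Here $\sA_rv(x)$ stands for $\sA_{p,a}v(x)$ with $p=b(r,x,\P(r))$ and $a=\sigma(r,x,\P(r))$.

Our proof comes from counting powers of the frequency. Let $\beta=2\eta$ and $\gamma=1\vee\alpha$. At frequency $2^j$, applying a generator costs $2^{j\gamma}$. Freezing the coefficients at a maximum point of a dyadic block produces an error of relative size $2^{-j\beta}$. At that point the drift term vanishes, however large the drift is, and the jumps damp the block at rate $2^{j\alpha}$. So the estimates close as soon as $\sum_j2^{j(\gamma-\beta-\alpha)}<\infty$, that is, as soon as $\alpha+\beta>1$.

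The tools behind this count are known. The frequency localized maximum principle is due to Wang and Zhang \cite{WZ}. Ling and Zhao \cite{LZ} extended it to kernels that may vanish on cones, and our Lemma \ref{LEM_MAX} uses their compactness argument. Together with a commutator bound, it gives Schauder estimates for linear equations in \cite{LZ,CHZ,LiZ}. Time-integrated Besov norms are standard for transport-diffusion equations \cite[Chapter 3]{BCD}. From \cite{FKM} we keep the metric, the fixed point on flows of marginals and the transfer of $\sigma$ to the jump density. The exponential weight in time is used as in \cite{DH}.

The simplification comes from asking less of the Kolmogorov equation. We bound its solution only in $L^1_tB^\gamma_{\infty,1}$, which is just enough to apply a generator and requires only a $\beta$-H\"older datum. One commutator bound then handles the drift and the jumps together. Moreover, we only solve a viscous version of the equation, for which Picard iteration suffices, and we never take a limit of its solutions. The result is a single inequality which gives both uniqueness for the linear problem and a contraction on the whole time axis.

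Section \ref{SEC_MAIN} states the assumptions and the theorem, and reduces the theorem to this inequality. The inequality is proved in Section \ref{SEC_SENS}. Appendix \ref{APP} contains the routine tightness argument which gives existence for the linear problem.

\section{Overview: setting, assumptions and main result}\label{SEC_MAIN}

\noindent\textbf{The space of flows.} Fix $\beta\in(0,1]$. For $m,m'\in\cP(\R^d)$, let
$$
\bd_\beta(m,m'):=\sup_{\|h\|_{\mathcal C^\beta}\le1}\int h\,d(m-m'),\qquad \|h\|_{\mathcal C^\beta}:=\|h\|_\infty+\sup_{x\ne x'}\frac{|h(x)-h(x')|}{|x-x'|^\beta}.
$$
This is the bounded Lipschitz distance over the Polish space $(\R^d,|x-x'|^\beta)$. It is therefore complete and metrizes weak convergence \cite[Theorem 11.3.3 and Corollary 11.5.5]{Dudley}. It is bounded by $2$. Hence, for every $\lambda>0$, the set $\mathcal B_s$ of Borel maps $[s,\infty)\to\cP(\R^d)$ is complete for the distance
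$$
\bd_{\beta,\lambda}(\bQ,\bQ'):=\sup_{t\ge s}e^{-\lambda(t-s)}\bd_\beta(\bQ(t),\bQ'(t)).
$$
The marginals of a probability measure on $\mathscr D([s,\infty),\R^d)$ are right-continuous in time, so they form an element of $\mathcal B_s$.

\medskip
\noindent\textbf{Assumptions.} For $\Lambda\ge1$, let $\cM_\Lambda$ be the compact set of matrices $a$ such that $\Lambda^{-1}|z|^2\le|az|^2\le\Lambda|z|^2$ for all $z\in\R^d$.
\begin{trivlist}
\item[\A{AC}] $\nu(dz)=f(z)\,dz$ with $f(z)=g(z/|z|)\,|z|^{-d-\alpha}$, where $g\ge0$ is an even Lipschitz function on the sphere which is not identically zero.
\item[\A{UE}] $\sigma$ takes its values in $\cM_\Lambda$.
\item[\A{H}] $b$ and $\sigma$ are Borel, $t\mapsto b(t,0,\delta_0)$ is locally integrable, and for some $K>0$,
$$
|b(t,x,m)-b(t,x',m')|+|\sigma(t,x,m)-\sigma(t,x',m')|\le K\big(|x-x'|^\beta+|x-x'|+\bd_\beta(m,m')\big).
$$
\item[\A{L}] $\alpha+\beta>1$.
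\end{trivlist}
These assumptions are in force throughout. The constants $C$ and $c$ depend only on $d,\alpha,\beta,g,\Lambda,K$.

\begin{theorem}[Well-posedness]\label{THM}
For every $s\ge0$ and every $\mu\in\cP(\R^d)$, the non-linear martingale problem from $(s,\mu)$ has exactly one solution.
\end{theorem}

Taking $\beta=2\eta$, this contains the main theorem of \cite{FKM}. Indeed, \A{UE} and \A{L} are assumed there, the function $g$ is even and continuously differentiable, and the non-degeneracy of $\nu$ excludes $g\equiv0$. Measurability and local integrability in time are implicit there, being needed to give a meaning to \eqref{MP}. The coefficients are uniformly $\beta$-H\"older in $x$, so only the dependence on the measure remains to be checked. Let $U$ be an entry of $b(t,x,\cdot)$ or $\sigma(t,x,\cdot)$. In \cite{FKM}, $U$ is continuous and has a flat derivative with $\|\frac{\delta U}{\delta m}(m)(\cdot)\|_{\mathcal C^\beta}\le K_0$, uniformly in $(t,x,m)$. Put $m_\theta=\theta m+(1-\theta)m'$. By the definition of the flat derivative, the continuous function $\theta\mapsto U(m_\theta)$ has right derivative $\int\frac{\delta U}{\delta m}(m_\theta)\,d(m-m')$ on $[0,1)$. Hence $|U(m)-U(m')|\le K_0\bd_\beta(m,m')$, and \A{H} holds.

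\medskip
Call a pair $(b,\sigma)$ \emph{admissible} if it does not depend on the measure and satisfies \A{UE} and \A{H} on the time interval under consideration. The corresponding martingale problem is then linear. The theorem follows from the next two statements, proved in Section \ref{SEC_SENS} and Appendix \ref{APP} respectively.

\begin{prop}[Sensitivity of the marginals]\label{PROP}
There is $\lambda>0$, depending only on $d,\alpha,\beta,g,\Lambda,K$, with the following property. For $i=1,2$, let $(b^i,\sigma^i)$ be an admissible pair and let $\P^i$ be any solution of its martingale problem from $(s,\mu)$. Put $\Gamma(r):=\sup_x\big(|b^1-b^2|+|\sigma^1-\sigma^2|\big)(r,x)$. Then
\begin{equation}\label{KEY}
\sup_{t\ge s}e^{-\lambda(t-s)}\bd_\beta\big(\P^1(t),\P^2(t)\big)\le\frac1{2K}\sup_{r\ge s}e^{-\lambda(r-s)}\Gamma(r).
\end{equation}
\end{prop}

\begin{lem}[Existence for the linear problem]\label{LEM_EX}
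The martingale problem of an admissible pair has a solution from every $(s,\mu)$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{THM}]
\emph{The linear problem.} By \eqref{KEY} with $\Gamma=0$, two solutions $\P,\P'$ for the same admissible pair and the same $(s,\mu)$ have the same marginals. The classical argument of \cite[Theorem 4.4.2]{EK} then gives $\P=\P'$, as follows. Suppose that $(y_{t_1},\dots,y_{t_k})$, with $t_1<\dots<t_k$, has the same law under both measures. Let $F\ge0$ be a bounded function of this vector with mean one. Under $F\cdot\P$ and $F\cdot\P'$, the process $(y_t)_{t\ge t_k}$ solves the martingale problem from time $t_k$ with the same initial law. So $y_{t_{k+1}}$ has the same law under these two measures, for any $t_{k+1}>t_k$. As $F$ is arbitrary, induction on $k$ shows that all finite-dimensional laws agree. With Lemma \ref{LEM_EX}, the linear problem is well-posed.

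\emph{The fixed point.} For $\bQ\in\mathcal B_s$, the pair $(b,\sigma)(t,x,\bQ(t))$ is admissible. Let $\P^{\bQ}$ be its solution from $(s,\mu)$, and let $\bT(\bQ)\in\mathcal B_s$ be the flow of marginals of $\P^{\bQ}$. For two flows $\bQ$ and $\bQ'$, assumption \A{H} gives $\Gamma(r)\le K\bd_\beta(\bQ(r),\bQ'(r))$. So \eqref{KEY} yields
$$
\bd_{\beta,\lambda}\big(\bT(\bQ),\bT(\bQ')\big)\le\tfrac12\,\bd_{\beta,\lambda}(\bQ,\bQ'),
$$
and $\bT$ has exactly one fixed point. A measure $\P$ solves the non-linear problem if and only if $\P=\P^{\bQ}$ for a fixed point $\bQ$ of $\bT$. This proves the theorem.
\end{proof}

\begin{remark}[On the assumptions]
Theorem \ref{THM} covers every $\alpha\in(0,2)$, whereas the conditions of \cite{FKM} force $\alpha>2/3$. It also allows locally H\"older drifts with linear growth, an extension suggested in \cite{FKM}. When $\alpha+\beta<1$, uniqueness can fail even for a bounded drift which does not depend on the measure \cite{TTW}.
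\end{remark}

\section{Sensitivity of the marginals with respect to the coefficients}\label{SEC_SENS}

This section proves Proposition \ref{PROP}. We first bound the operators on a space adapted to their order. We then construct approximate solutions of the Kolmogorov equation, and finally use them as test functions in \eqref{MP}.

\subsection{Dyadic blocks and frozen operators}
Fix a smooth, real, even function $\chi$ on $\R^d$, equal to $1$ on $\{|\zeta|\le1\}$ and to $0$ on $\{|\zeta|\ge2\}$. For $n\ge0$, let $S_n$ be the Fourier multiplier with symbol $\chi(2^{-n}\zeta)$. It is the convolution with $\psi_n=2^{nd}\psi(2^n\cdot)$, where $\psi$ is a real Schwartz function of integral one. Put $\Delta_0=S_0$ and $\Delta_j=S_j-S_{j-1}$ for $j\ge1$. Without an index, $\Delta$ is the Laplacian. The \emph{spectrum} of a function is the support of its Fourier transform. For $j\ge1$, the spectrum of $\Delta_jv$ lies in $\{2^{j-1}\le|\zeta|\le2^{j+1}\}$.

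We use the following elementary facts, see \cite[Chapter 2]{BCD}. A bounded function $w$ with spectrum in $\{|\zeta|\le\rho\}$ is real analytic and satisfies Bernstein's inequality $\|\nabla^kw\|_\infty\le C\rho^k\|w\|_\infty$ for $k=1,2$. Also,
\begin{equation}\label{BLOCKS}
\|\Delta_jv\|_\infty\le C4^{-j}\|\Delta v\|_\infty\quad(j\ge1),\qquad \|\Delta_jh\|_\infty\le C2^{-j\beta}\|h\|_{\mathcal C^\beta}\quad(j\ge0).
\end{equation}

Let $C_0$ be the space of real continuous functions on $\R^d$ which vanish at infinity. Set $\gamma:=1\vee\alpha<2$ and
$$
E:=\Big\{v\in C_0:\ \|v\|_E:=\sum_{j\ge0}2^{j\gamma}\|\Delta_jv\|_\infty<\infty\Big\}.
$$
For $v\in C_0$ we have $S_nv\to v$ uniformly, so $\|v\|_\infty\le\|v\|_E$. Moreover $\|S_nv\|_E\le C\|v\|_E$, and $C^2_c\subset E$ by \eqref{BLOCKS}. Both $C_0$ and $E$ are separable Banach spaces, so the measurability of maps with values in them can be checked pointwise in $x$.

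\begin{lem}[Freezing the coefficients]\label{LEM_FREEZE}
Let $v\in E$. For $p,p'\in\R^d$ and $a,a'\in\cM_\Lambda$,
\begin{equation}\label{DIFF}
\|(\sA_{p,a}-\sA_{p',a'})v\|_\infty\le C\big(|p-p'|+|a-a'|\big)\|v\|_E.
\end{equation}
If $\sA_r$ is the generator of an admissible pair with bounded drift $b$, then $\sA_rv\in C_0$ and
\begin{align}
\|\sA_rv\|_\infty&\le C(1+\|b\|_\infty)\|v\|_E,\label{BOUND}\\
\|[S_n,\sA_r]v\|_\infty+\|[\Delta_n,\sA_r]v\|_\infty&\le C2^{-n\beta}\|v\|_E,\qquad n\ge0.\label{COMM}
\end{align}
The constant in \eqref{COMM} does not depend on $\|b\|_\infty$.
\end{lem}

\begin{proof}
Put $D_zv(x)=v(x+z)+v(x-z)-2v(x)$. Bernstein's inequality gives $\|\nabla\Delta_jv\|_\infty\le C2^j\|\Delta_jv\|_\infty$ and $\|D_z\Delta_jv\|_\infty\le C(1\wedge4^j|z|^2)\|\Delta_jv\|_\infty$. Since $\int(1\wedge4^j|z|^2)|z|^{-d-\alpha}dz=C2^{j\alpha}$, summing over $j$ shows that $\nabla v\in C_0$ and
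\begin{equation}\label{ORDER}
\|\nabla v\|_\infty+\int\|D_zv\|_\infty\frac{dz}{|z|^{d+\alpha}}\le C\|v\|_E.
\end{equation}
By a change of variables, $\sA_{p,a}v=p\cdot\nabla v+\frac12\int D_zv\,f_a(z)\,dz$ with $f_a(z)=f(a^{-1}z)/|\det a|$. The maps $a\mapsto a^{-1}$ and $a\mapsto1/|\det a|$ are bounded and Lipschitz on $\cM_\Lambda$, and so is $f$ on $\{\Lambda^{-1/2}\le|z|\le\Lambda^{1/2}\}$. Therefore
$$
f_a(z)\le C|z|^{-d-\alpha},\qquad|f_a(z)-f_{a'}(z)|\le C|a-a'|\,|z|^{-d-\alpha},
$$
first for $|z|=1$, and then for all $z\ne0$ by homogeneity. With \eqref{ORDER}, this gives \eqref{DIFF} and \eqref{BOUND}. It also gives $\sA_rv\in C_0$, by dominated convergence.

Operators with constant coefficients commute with convolutions. Hence, writing $\sA^x=\sA_{b(r,x),\sigma(r,x)}$,
$$
[S_n,\sA_r]v(x)=\int\psi_n(x-x')\,(\sA^{x'}-\sA^x)v(x')\,dx'.
$$
By \eqref{DIFF} and \A{H}, this is at most $C\|v\|_E\int|\psi_n(z)|(|z|^\beta+|z|)\,dz\le C2^{-n\beta}\|v\|_E$ in absolute value. The bound for $\Delta_n$ follows by taking differences.
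\end{proof}

\begin{lem}[Maximum principle for a block, after \cite{WZ,LZ}]\label{LEM_MAX}
There is $c>0$ with the following property. Put $c_0=0$ and $c_j=c2^{j\alpha}$ for $j\ge1$. If $w=\Delta_jv$ with $v\in C_0$, and $w(x_0)=\|w\|_\infty$, then
$$
\sA_{p,a}w(x_0)\le-c_j\|w\|_\infty\qquad\text{for all }p\in\R^d,\ a\in\cM_\Lambda.
$$
\end{lem}

\begin{proof}
We may assume $\|w\|_\infty=1$. Put $W(z)=w(x_0+2^{-j}az)$. Since $\nabla w(x_0)=0$, and $f$ is even and homogeneous,
$$
\sA_{p,a}w(x_0)=-2^{j\alpha}J(W),\qquad J(W):=\int(1-W(z))f(z)\,dz\ge0.
$$
This settles the case $j=0$. For $j\ge1$, the function $W$ belongs to the set $\mathcal K$ of real continuous functions which are bounded by $1$ and have spectrum in $\{\frac12\Lambda^{-1/2}\le|\zeta|\le2\Lambda^{1/2}\}$. By Bernstein's inequality and Ascoli's theorem, $\mathcal K$ is compact for locally uniform convergence; the spectral condition passes to the limit because a bounded, locally uniformly convergent sequence converges in $\mathscr S'$. By Fatou's lemma, $J$ is lower semicontinuous on $\mathcal K$, so it attains its infimum $c$ at some $W_*$. If $c=0$, then $W_*=1$ on the non-empty open set $\{f>0\}$, hence everywhere by analyticity. But the spectrum of the constant $1$ is $\{0\}$, so $1\notin\mathcal K$. Thus $c>0$.
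\end{proof}

\subsection{The viscous equation and its a priori controls}
For $\lambda>0$, set
$$
\omega(\lambda):=\sum_{j\ge0}\frac{2^{j(\gamma-\beta)}}{\lambda+c_j}.
$$
By \A{L} and $\beta>0$, we have $\gamma-\beta<\alpha$. So the series converges, and $\omega(\lambda)\to0$ as $\lambda\to\infty$. This is the only place where \A{L} is used.

\begin{lem}[Approximate solutions]\label{LEM_PDE}
There are $\lambda_0$ and $C$, depending only on $d,\alpha,\beta,g,\Lambda,K$, such that the following holds. Let $\sA_r$ be the generator of an admissible pair on $[0,t]$ with bounded drift $b$. Let $\eps>0$, and let $h\in C_c^\infty$ with $\|h\|_{\mathcal C^\beta}\le1$. Then there is a bounded measurable map $u:[0,t]\to E$ such that, for all $n\ge0$ and $r\in[0,t]$,
\begin{equation}\label{PDE}
S_nu(r)=S_nh+\int_0^r\big(\eps\Delta S_nu(q)+S_n\sA_qu(q)\big)\,dq\qquad\text{in }C_0,
\end{equation}
and, for all $\lambda\ge\lambda_0$,
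\begin{equation}\label{APRIORI}
\sup_{r\le t}e^{-\lambda r}\|u(r)\|_\infty\le C,\qquad\int_0^te^{-\lambda r}\|u(r)\|_E\,dr\le C\omega(\lambda).
\end{equation}
\end{lem}

\begin{proof}
\emph{Construction.} For $w\in C_0$ and $\tau>0$, the Gaussian semigroup satisfies $\|\Delta e^{\tau\Delta}w\|_\infty\le C\tau^{-1}\|w\|_\infty$. By \eqref{BLOCKS}, we get $\|\Delta_je^{\tau\Delta}w\|_\infty\le C(1\wedge4^{-j}\tau^{-1})\|w\|_\infty$ for $j\ge1$, and so
$$
\|e^{\tau\Delta}w\|_E\le C(1+\tau^{-\gamma/2})\|w\|_\infty.
$$
Consider the map
$$
u\longmapsto\Big(r\mapsto e^{\eps r\Delta}h+\int_0^re^{\eps(r-q)\Delta}\sA_qu(q)\,dq\Big)
$$
on the bounded measurable functions $[0,t]\to E$, normed by $\sup_re^{-\ell r}\|u(r)\|_E$. By \eqref{BOUND}, its Lipschitz constant is at most $C(1+\|b\|_\infty)\int_0^te^{-\ell q}(1+(\eps q)^{-\gamma/2})\,dq$. Since $\gamma<2$, this is less than $1$ for large $\ell$. Let $u$ be the fixed point. The Laplacian is a bounded operator on the space of functions in $C_0$ with spectrum in a given ball. So applying $S_n$ to the fixed point equation gives the variation of constants formula for the ordinary differential equation \eqref{PDE}.

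\emph{Estimate.} Fix $j\ge0$, and put $w(r)=\Delta_ju(r)$ and $M_j(r)=\|w(r)\|_\infty$. By \eqref{PDE}, both are Lipschitz in $r$. For almost every $r$, both are differentiable and
$$
\partial_rw=\eps\Delta w+\sA_rw+[\Delta_j,\sA_r]u\qquad\text{in }C_0.
$$
Fix such an $r\in(0,t)$. As $w(r)\in C_0$, there are a point $x_0$ and a sign such that $\pm w(r,x_0)=M_j(r)$. The function $q\mapsto M_j(q)\mp w(q,x_0)$ is non-negative and vanishes at $q=r$, so $M_j'(r)=\pm\partial_rw(r,x_0)$. Now $\pm\Delta w(r,x_0)\le0$, and Lemma \ref{LEM_MAX} applies to $\pm w(r)$. With \eqref{COMM}, we obtain
\begin{equation}\label{ODE}
M_j'(r)\le-c_jM_j(r)+C2^{-j\beta}\|u(r)\|_E.
\end{equation}
Let $I=\int_0^te^{-\lambda r}\|u(r)\|_E\,dr$, which is finite by construction. Multiply \eqref{ODE} by $e^{-\lambda r}$ and integrate. Since $M_j(0)\le C2^{-j\beta}$ by \eqref{BLOCKS}, we find, for all $r\le t$,
\begin{equation}\label{INT}
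e^{-\lambda r}M_j(r)+(\lambda+c_j)\int_0^re^{-\lambda q}M_j(q)\,dq\le C2^{-j\beta}(1+I).
\end{equation}
Take $r=t$, multiply by $2^{j\gamma}/(\lambda+c_j)$ and sum over $j$. This gives $I\le C\omega(\lambda)(1+I)$. Choose $\lambda_0$ so that $C\omega(\lambda_0)\le1/2$. For $\lambda\ge\lambda_0$ we then have $I\le2C\omega(\lambda)\le1$, which is the second bound in \eqref{APRIORI}. Summing the first term of \eqref{INT} over $j$ gives the first bound.
\end{proof}

\subsection{Proof of Proposition \ref{PROP}}
By a shift in time, we may take $s=0$. Let $\lambda\ge\lambda_0$ and $\Gamma_\lambda:=\sup_re^{-\lambda r}\Gamma(r)$, which we may assume finite. Fix $t>0$ and $h\in C_c^\infty$ with $\|h\|_{\mathcal C^\beta}\le1$. Write $\sA^i_r$ for the generator of $(b^i,\sigma^i)$.

\emph{The test function.} Let $\pi_R$ be the projection onto the closed ball of radius $R$ centred at the origin. It is $1$-Lipschitz, so the pair $(\pi_Rb^1,\sigma^1)$ is admissible with the same constants. Call its generator $\widetilde\sA_r$. Let $u$ be given by Lemma \ref{LEM_PDE} for the generator $r\mapsto\widetilde\sA_{t-r}$, and put
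$$
v(r):=u(t-r),\qquad\varphi(r,\cdot):=S_nv(r).
$$
Then $\varphi(t,\cdot)=S_nh$, and \eqref{APRIORI} gives
\begin{equation}\label{BACK}
\|v(r)\|_\infty+\|\varphi(r,\cdot)\|_\infty\le Ce^{\lambda t},\qquad\int_0^te^{\lambda r}\|v(r)\|_E\,dr\le C\omega(\lambda)e^{\lambda t}.
\end{equation}
By \eqref{PDE}, for almost every $r$ and for $i=1,2$,
$$
(\partial_r+\sA^i_r)\varphi=-\eps\Delta S_nv-[S_n,\widetilde\sA_r]v+(\sA^i_r-\sA^1_r)S_nv+(b^1-\pi_Rb^1)\cdot\nabla S_nv.
$$
Let $B_N(r)=\sup_{|x|\le N}|b^1(r,x)|$, which is integrable on $[0,t]$ by \A{H}. Bernstein's inequality, \eqref{COMM} and \eqref{DIFF} show that, for $|x|\le N$,
\begin{equation}\label{ERROR}
|(\partial_r+\sA^i_r)\varphi(r,x)|\le C\big(\eps4^n+2^{-n\beta}+\Gamma(r)\big)\|v(r)\|_E+C2^n\|v(r)\|_\infty\big(B_N(r)-R\big)_+.
\end{equation}

\emph{Stopping.} Let $\tau_N=\inf\{r\ge0:|y_r|>N\}$ and $\theta=t\wedge\tau_N$. We claim that
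\begin{equation}\label{DYNKIN}
\E^i\varphi(\theta,y_\theta)-\int\varphi(0,\cdot)\,d\mu=\E^i\int_0^\theta(\partial_r+\sA^i_r)\varphi(r,y_r)\,dr,\qquad i=1,2.
\end{equation}
To see this, extend $\varphi$ so that it is constant in time before $0$ and after $t$. Mollify it in time at scale $1/k$, and multiply it by $\chi(x/k)$. The resulting functions $\varphi_k$ agree on $[0,t]$ with test functions of \eqref{MP}, so they satisfy \eqref{DYNKIN} by optional stopping. They converge boundedly to $\varphi$. By \eqref{PDE} and Bernstein's inequality, $\varphi$ is the time integral of a bounded measurable function with values in $C^2_b$. For $k\ge2N$, the cut-off in space changes the generator by at most $Ck^{-\alpha}\|\varphi\|_\infty$ on $\{|x|\le N\}$. Hence $(\partial_r+\sA^i_r)\varphi_k\to(\partial_r+\sA^i_r)\varphi$ in $L^1([0,t];L^\infty(\{|x|\le N\}))$, and \eqref{DYNKIN} follows.

\emph{Conclusion.} On $\{\tau_N>t\}$ we have $\varphi(\theta,y_\theta)=S_nh(y_t)$. Subtract the two identities \eqref{DYNKIN}, so that the term $\int\varphi(0,\cdot)\,d\mu$ cancels. Using \eqref{BACK}, \eqref{ERROR} and $\Gamma(r)\le e^{\lambda r}\Gamma_\lambda$, we get
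\begin{multline*}
e^{-\lambda t}\big|\E^1S_nh(y_t)-\E^2S_nh(y_t)\big|\le C\omega(\lambda)\big(\Gamma_\lambda+\eps4^n+2^{-n\beta}\big)\\
+C2^n\int_0^t\big(B_N(r)-R\big)_+dr+C\sum_{i=1,2}\P^i(\tau_N\le t).
\end{multline*}
The left-hand side does not depend on $\eps$, $R$ or $N$. Let $\eps\to0$ and $R\to\infty$, and then let $n,N\to\infty$. Since $S_nh\to h$ uniformly and c\`adl\`ag paths are locally bounded,
$$
e^{-\lambda t}\big|\E^1h(y_t)-\E^2h(y_t)\big|\le C\omega(\lambda)\Gamma_\lambda.
$$
By cut-off and mollification, any function in the unit ball of $\mathcal C^\beta$ is a pointwise limit of $C_c^\infty$ functions whose $\mathcal C^\beta$ norms are at most $C$. Therefore $e^{-\lambda t}\bd_\beta(\P^1(t),\P^2(t))\le C\omega(\lambda)\Gamma_\lambda$, with $C$ independent of $t$ and $\lambda$. Choosing $\lambda\ge\lambda_0$ so that $C\omega(\lambda)\le1/(2K)$ proves \eqref{KEY}.\qed

\appendix

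\section{Existence for the linear problem: proof of Lemma \ref{LEM_EX}}\label{APP}

Take $s=0$. Let $b^n$ and $\sigma^n$ be the convolutions in space of $\pi_nb$ and $\sigma$ with a smooth probability density supported in $\{|x|\le1/n\}$. They are bounded and Lipschitz in space, uniformly in time. By \A{H},
\begin{equation}\label{APPROX}
|\sigma^n-\sigma|\le Cn^{-\beta},\qquad|b^n-b|\le Cn^{-\beta}+(|b|-n)_+,\qquad|b^n(r,x)|\le|b(r,0)|+C(1+|x|).
\end{equation}
By the classical Lipschitz theory \cite[Section III.2]{JS}, the equation
$$
X^n_t=\xi+\int_0^tb^n(r,X^n_r)\,dr+Y^n_t,\qquad Y^n_t=\int_0^t\sigma^n(r,X^n_{r^-})\,dZ_r,
$$
has a solution, where $\xi$ has law $\mu$ and is independent of $Z$. By It\^o's formula, the law $\P^n$ of $X^n$ solves the martingale problem for the generator $\sA^n_r$ of $(b^n,\sigma^n)$.

\emph{Tightness.} Write $Z$ as the sum of a square integrable martingale, which carries the jumps of size at most $1$, and a compound Poisson process. The $\sigma^n$ are uniformly bounded. So Doob's inequality shows that $\sup_{r\le T}|Y^n_r|$ is bounded in probability, uniformly in $n$. It also shows that, for bounded stopping times $\tau$ and $\varrho,\kappa>0$,
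$$
\mathrm{Prob}\Big(\sup_{r\le\varrho}|Y^n_{\tau+r}-Y^n_\tau|>\kappa\Big)\le C\varrho\,(1+\kappa^{-2}).
$$
By \eqref{APPROX} and Gronwall's lemma, $\sup_{r\le T}|X^n_r|$ is also bounded in probability, uniformly in $n$, for every $T$. The drift contributes at most $\int_\tau^{\tau+\varrho}|b(r,0)|\,dr+C\varrho\,(1+\sup_{r\le\tau+\varrho}|X^n_r|)$ on $[\tau,\tau+\varrho]$. Hence $\sup_{r\le\varrho}|X^n_{\tau+r}-X^n_\tau|\to0$ in probability as $\varrho\to0$, uniformly in $n$ and $\tau\le T$. By Aldous' criterion \cite[Theorem VI.4.5]{JS}, these two properties of $X^n$ imply that $(\P^n)$ is tight. Let $\P$ be a limit point. It satisfies $\P(0)=\mu$.

\emph{Identification of the limit.} Let $\varphi\in C^{1,2}$ have compact support. For large $n$, the matrices $\sigma^n$ belong to $\cM_{4\Lambda}$. By \eqref{APPROX}, and \eqref{DIFF} for the jump part,
$$
\int_0^T\|(\sA^n_r-\sA_r)\varphi(r,\cdot)\|_\infty\,dr\to0.
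$$
Also, $\sA_r\varphi(r,\cdot)$ is continuous and $\int_0^T\|\sA_r\varphi(r,\cdot)\|_\infty\,dr<\infty$. So the time integral in \eqref{MP} is a bounded continuous function on the Skorokhod space. Let $\mathcal N_t$ denote the process \eqref{MP}. Let $t_1<t_2$, and let $F$ be a bounded continuous function of finitely many coordinates $y_r$ with $r\le t_1$. Suppose that none of these times is among the countably many fixed times of discontinuity of $\P$. Then $F\,(\mathcal N_{t_2}-\mathcal N_{t_1})$ is bounded and $\P$-almost surely continuous, and its mean under $\P^n$ tends to $0$. Its mean under $\P$ is therefore $0$. By right-continuity this extends to all times, so $\mathcal N$ is a $\P$-martingale.\qed

\end{document}
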